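\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{LEMMA}
\newtheorem{remark}[theorem]{REMARK}
\newtheorem{definition}[theorem]{DEFINITION}
\newtheorem{assumption}[theorem]{ASSUMPTION}
\newcommand{\R}{\mathbb R}
\newcommand{\bv}{\mathbf v}
\newcommand{\hv}{\hat{\mathbf v}}
\newcommand{\mo}{\mathbf p}
\newcommand{\Hs}{\mathcal H}
\newcommand{\Ch}{\mathcal C_h}
\newcommand{\pf}{\noindent{\it Proof:} }
\newcommand{\bull}{\hfill $\Box$}

\begin{document}
\parskip 6pt

\title{A Short Proof of the Validity of the Aharonov-Bohm Ansatz for High Velocity
\thanks{Mathematics Subject Classification: 81U40, 35P25, 35Q40.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{{\bf Abstract}}
\bigskip

\noindent In the Aharonov-Bohm effect an electron responds to a magnetic flux that it never touches. The experiments of Tonomura et al.\ and of Caprez et al.\ are interpreted by means of the Aharonov-Bohm Ansatz, in which the electron moves freely and only acquires a phase. Ballesteros and Weder [Commun.\ Math.\ Phys.\ {\bf 303} (2011) 175-211] justified this Ansatz outside any finite union of handlebodies, allowing for a singular short-range electric potential. Their error bound is uniform in time and of order $v^{-1+\delta}$ for every $0<\delta<1$, where $v$ is the velocity. We give a short proof of their theorem under the same hypotheses. We truncate the free solution to a ball that follows the classical trajectory and grows with the distance travelled, and we apply Duhamel's formula. The ball never leaves a region where the magnetic potential is a gradient, so the magnetic potential drops out of all the estimates. The proof needs no momentum cutoff, no stationary phase, and no division of time into incoming and outgoing regimes. It also improves the error bound to the order $1/v$, which is optimal.

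\section{Introduction}

A classical charged particle is deflected only by the fields that it meets on its way. A quantum particle is coupled to the magnetic potential, and outside a magnet with holes this potential can have non-zero circulation although the field vanishes. Aharonov and Bohm \cite{ab} predicted that the circulation is visible in interference experiments. Tonomura et al.\ \cite{to1,to2} observed the predicted fringes with toroidal magnets, and Caprez et al.\ \cite{cap} found none of the time delay that an explanation by a force would require.

The prediction rests on an Ansatz. If the electron remains in a region where the magnetic potential is the gradient of a function $\lambda$, its wave function should be the free one multiplied by $e^{i\lambda}$. Since a free wave packet spreads at once over all space, the Ansatz is only an approximation, and its error has to be estimated.

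Ballesteros and Weder obtained the high-velocity limit of the scattering operator in \cite{bw1}, and in \cite{bw2} they bounded the error of the Ansatz numerically for gaussian packets and the magnets of Tonomura et al. Their general result is Theorem 4.14 of \cite{bw3}. It concerns a magnet that is a finite union of handlebodies, and any compactly supported packet in the Sobolev space $\Hs_2$ whose classical trajectories miss the magnet. It states that the error is $O(v^{-1+\delta})$, uniformly in time, for every $0<\delta<1$.

Their proof follows the method of Enss and Weder \cite{ew}. The packet is cut off in momentum, and it is controlled with a propagation estimate from \cite{w1} and with estimates from \cite{bw1}. One approximation is constructed up to a distance $Z$, and another one beyond $Z$, by means of the outgoing wave operator and the high-velocity limit of the scattering operator. Both are compared with the Ansatz, and the optimization in $Z$ produces the loss $v^\delta$.

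In this paper we prove the same theorem, with the bound $O(1/v)$, from one approximate solution that serves for all times. For a packet $\varphi_\bv$ with velocity $\bv$ that is supported near a point $a$, it is
\begin{equation}\label{1.1}
\Psi(t)=e^{i\lambda(x)}\,\eta\left(\frac{x-a-\bv t}{\varepsilon\sqrt{1+v^2t^2}}\right)e^{-itH_0}\varphi_\bv ,
\end{equation}
where $H_0$ is the free Hamiltonian, $\eta$ is a bump function and $\varepsilon$ is small and fixed. The support of $\Psi(t)$ always lies in the domain of $\lambda$, so neither the magnet nor the magnetic potential produces any error. The electric potential is estimated directly from the position of the support. What remains is the error made by the cutoff in the free equation, and we bound it with the product rule and the conservation of $x-t\mo/m$.

The tools are classical. The integration of a remainder in time is Cook's method \cite{co}. The gain of a factor $1/v$ by the change of variable $z=vt$, and the commutation of the boost with a singular potential, come from \cite{ew}. Cutoffs in $x/t$ and the observable $x-t\mo/m$ are standard in time-dependent scattering theory; see \cite{en,gr,dg}. The formulation of the Ansatz, with its decomposition according to the holes of the magnet, is that of \cite{bw1,bw3}. Our contribution is the choice (\ref{1.1}) and the observation that Lemma \ref{lem-free} is all that it requires.

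We mention two related results. Weder \cite{w2} obtained the rate $1/v$ for the Ansatz of the electric Aharonov-Bohm effect, where the phase depends only on time, using momentum cutoffs and propagation estimates. Eskin \cite{es} proved the existence of the magnetic effect without scattering theory, with geometric optics solutions concentrated near rays. His solutions have special initial data and are controlled on a short time interval, so they do not give the uniform estimate considered here.

Section 2 contains the hypotheses, and Section 3 contains all the analysis needed for the main result. In Section 4 we define the Ansatz and deduce that result, Theorem \ref{th-main}, which implies Theorems 4.12, 4.13 and 4.14 of \cite{bw3}. The Appendix verifies that the phases in the Ansatz are well defined. The one fact that we quote from scattering theory is the existence of the wave operator, which the statement presupposes. The intermediate estimates of Section 3 of \cite{bw3} also allow a magnetic field outside the magnet; we neither use nor reprove them.

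Our notation is as follows. We write $v:=|\bv|$, $\hv:=\bv/v$, $\mo:=-i\nabla$ and $\langle z\rangle:=(1+z^2)^{1/2}$. The direction $\hv$ is fixed throughout. $B_r(a)$ is the open ball of center $a$ and radius $r$, and $B_r:=B_r(0)$. Both $\chi_O$ and $F(x\in O)$ stand for multiplication by the characteristic function of $O$. Functions on a subset of $\R^3$ are extended by zero. The norm of $L^2(\R^3)$ is $\|\cdot\|$, that of the Sobolev space $\Hs_s(\R^3)$ is $\|\cdot\|_s$, and $\Hs_{1,0}(O)$ is the closure of $C_0^\infty(O)$ in $\|\cdot\|_1$. Constants $C$ never depend on $v$, on time, or on the wave packet.

\section{Preliminary Results}

\subsection{The Magnet and the Potentials}

As in \cite{bw3}, the magnet $K$ is a compact submanifold of $\R^3$ whose finitely many components are handlebodies. Our estimates use only its compactness. We put $\Lambda:=\R^3\setminus K$ and fix $R$ with $K\subset B_R$.

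\begin{assumption}\label{ass}{\rm
The potentials $A:\Lambda\to\R^3$ and $V:\Lambda\to\R$ satisfy the following conditions.
\begin{enumerate}
\item $A\in C^1(\overline\Lambda,\R^3)$, ${\rm curl}\,A=0$, and the support of $A$ is contained in $B_R$.
\item $V$ is $\Delta$-bounded with relative bound zero and, for some $\alpha>1$,
\begin{equation}\label{decay}
\left\|F(|x|\geq r)\,V(-\Delta+1)^{-1}\right\|_{L^2\to L^2}\leq C(1+r)^{-\alpha},\qquad r\geq0 .
\end{equation}
\end{enumerate}}
\end{assumption}

These are the hypotheses of Theorem 4.14 of \cite{bw3}, which is stated in the compactly supported gauge fixed after Remark 4.11 of that paper. The magnetic fluxes are arbitrary.

\subsection{The Hamiltonian and the Wave Operator}

Let $m>0$ and $H_0:=\mo^2/2m$, with domain $\Hs_2(\R^3)$. The Hamiltonian $H=H(A,V)$, with Dirichlet boundary condition, is the self-adjoint operator in $L^2(\Lambda)$ associated with the closed, semibounded form (see \cite{rs}, Section X.2)
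\begin{equation}\label{form}
\frac1{2m}\big((\mo-A)\phi,(\mo-A)\psi\big)+(V\phi,\psi),\qquad \phi,\psi\in\Hs_{1,0}(\Lambda).
\end{equation}
Under Assumption \ref{ass} the strong limit
\begin{equation}\label{wave}
W_-:=\operatorname*{s-lim}_{s\to-\infty}\,e^{isH}\chi_\Lambda\, e^{-isH_0}
\end{equation}
exists on $L^2(\R^3)$ \cite{bw1}. We use no other property of $W_-$. The asymptotic state with profile $\varphi$ and velocity $\bv$, and the exact solution that it determines, are
\[
\varphi_\bv:=e^{im\bv\cdot x}\varphi,\qquad \psi_\bv(t):=e^{-itH}W_-\varphi_\bv .
\]

\subsection{Duhamel's Formula}

Let $T$ be self-adjoint. Suppose that $\Psi(\tau)$ is continuously differentiable in the Hilbert space norm, that $\Psi(\tau)\in D(T)$, and that $T\Psi(\tau)$ is continuous. The derivative of $e^{i\tau T}\Psi(\tau)$ is $-ie^{i\tau T}(i\partial_\tau-T)\Psi(\tau)$, and therefore
\begin{equation}\label{duh}
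\left\|\Psi(t)-e^{-i(t-s)T}\Psi(s)\right\|\leq\left|\int_s^t\|(i\partial_\tau-T)\Psi(\tau)\|\,d\tau\right| .
\end{equation}

\section{Uniform Estimates}

We begin with a free packet at rest, for which $v$ is just a parameter of the cutoff. Fix $\eta\in C_0^\infty(B_2)$ with $0\leq\eta\leq1$ and $\eta=1$ on $B_1$.

\begin{lemma}\label{lem-free}
Let $\varepsilon,v>0$ and let $f\in\Hs_2(\R^3)$ have support in $B_{\varepsilon/2}$. Put
\[
u(t):=e^{-itH_0}f,\qquad \rho(t):=\varepsilon\langle vt\rangle,\qquad w(t):=\eta(x/\rho(t))\,u(t).
\]
Then, for all $t\in\R$, with $C$ depending only on $\varepsilon$, $m$ and $\eta$,
\begin{align}
\|u(t)-w(t)\|&\leq Cv^{-1}\|f\|_1,\label{close}\\
\|(i\partial_t-H_0)w(t)\|&\leq C\langle vt\rangle^{-2}\|f\|_1.\label{rem}
\end{align}
\end{lemma}

\pf For any smooth function $r=r(t)>0$ the product rule gives
\begin{equation}\label{prod}
(i\partial_t-H_0)\big[\eta(x/r)u\big]=\frac1{r^2}\left[i(\nabla\eta)(x/r)\cdot\Big(\frac rm\,\mo-\dot r\,x\Big)u+\frac1{2m}(\Delta\eta)(x/r)\,u\right].
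\end{equation}

First let $r\geq\varepsilon/2$ be constant. The free evolution preserves Sobolev norms, so the norm of (\ref{prod}) is at most $Cr^{-1}\|f\|_1$. The function $(1-\eta(x/r))u$ vanishes at time zero and it equals $u$ for $|x|\geq2r$. Applying (\ref{duh}) to it, with $T=H_0$, we get $\|F(|x|\geq2r)u(t)\|\leq C|t|r^{-1}\|f\|_1$. For a given $t$ we choose the constant $r=\rho(t)/2$. As $|t|/\rho(t)\leq1/(\varepsilon v)$,
\begin{equation}\label{tail}
\left\|F(|x|\geq\rho(t))\,e^{-itH_0}f\right\|\leq Cv^{-1}\|f\|_1 .
\end{equation}
This proves (\ref{close}). Note that (\ref{tail}) also applies to the functions $x_jf$, and that $\|x_jf\|_1\leq C\|f\|_1$.

Now let $r$ be the function $\rho$. By Fourier transform, $x\,e^{-itH_0}f=e^{-itH_0}(x+t\mo/m)f$. Hence,
\begin{equation}\label{gal}
\Big(\frac\rho m\,\mo-\dot\rho\,x\Big)u=\frac{\rho-t\dot\rho}m\,e^{-itH_0}\mo f-\dot\rho\,e^{-itH_0}(xf).
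\end{equation}
Since $\rho-t\dot\rho=\varepsilon/\langle vt\rangle$, the first term on the right has norm at most $C\|f\|_1$. In (\ref{prod}) the second term is multiplied by $(\nabla\eta)(x/\rho)$, which vanishes for $|x|<\rho$. On the set $|x|\geq\rho$ its norm is at most $C\|f\|_1$ as well, by (\ref{tail}) and because $|\dot\rho|\leq\varepsilon v$. Thus the bracket in (\ref{prod}) has norm at most $C\|f\|_1$, and (\ref{rem}) follows. \bull

\subsection{High-Velocity Solutions near a Classical Trajectory}

\begin{theorem}\label{th-local}
Let $\Omega\subset\Lambda$ be an open set that contains the line $a+\R\hv$ and the set $\{x:|x\cdot\hv|>R\}$. Suppose that $A=\nabla\lambda$ in $\Omega$, where $\lambda$ is real and $\lambda(x)=0$ for $x\cdot\hv<-R$. Then, there are $\varepsilon>0$ and $C$, independent of $A$ and $\lambda$, such that
\begin{equation}\label{local}
\left\|e^{-itH}W_-\varphi_\bv-\chi_\Omega\, e^{i\lambda}e^{-itH_0}\varphi_\bv\right\|\leq\frac Cv\,\|\varphi\|_2
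\end{equation}
for all $v>0$, all $t\in\R$, and all $\varphi\in\Hs_2(\R^3)$ with support in $B_{\varepsilon/2}(a)$.
\end{theorem}

\pf {\it 1. The approximate solution.} The distance from $a+z\hv$ to $\R^3\setminus\Omega$ is a continuous, positive function of $z\in\R$, and it is at least $|z|-|a|-R$. So we can fix $0<\varepsilon\leq1/4$ such that this distance exceeds $2\varepsilon\langle z\rangle$ for all $z$. With $\rho(t)=\varepsilon\langle vt\rangle$ we then have
\begin{equation}\label{ball}
D_t:=B_{2\rho(t)}(a+\bv t)\subset\Omega,\qquad |x\cdot\hv-vt|\leq|a|+\frac{1+v|t|}2\quad\hbox{for } x\in D_t .
\end{equation}
Let $u$ and $w$ be as in Lemma \ref{lem-free}, with $f(x):=\varphi(x+a)$. The Galilei transformation
\[
(G_tg)(x):=e^{i(m\bv\cdot x-mv^2t/2)}\,g(x-a-\bv t)
\]
is unitary and commutes with $i\partial_t-H_0$. In particular, $G_tu(t)=e^{-itH_0}\varphi_\bv$. The function $G_tw(t)$ is continuous in $\Hs_2$, it is continuously differentiable in $L^2$, and it has compact support in $D_t$. We define
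\[
U:=\chi_\Omega\,e^{i\lambda},\qquad\Psi(t):=U\,G_tw(t).
\]
This is the function (\ref{1.1}).

\noindent{\it 2. The remainder.} Let $g\in\Hs_2(\R^3)$ have compact support in $\Omega$. As $\lambda\in C^2(\Omega)$, also $Ug$ is in $\Hs_2$ and has compact support in $\Omega$, and $(\mo-A)Ug=U\mo g$. An integration by parts in (\ref{form}), without boundary terms, shows that $Ug\in D(H)$ and $HUg=U(H_0+V)g$. Thus $\Psi$ satisfies the hypotheses of (\ref{duh}) with $T=H$, and
\[
(i\partial_t-H)\Psi(t)=U\big[G_t(i\partial_t-H_0)w(t)-VG_tw(t)\big].
\]
By (\ref{ball}), $|x|\geq(v|t|-1)/2-|a|$ on $D_t$. Moreover, $\|w(t)\|_2\leq C\|\varphi\|_2$ because $\rho\geq\varepsilon$. We drop the oscillating factor of $G_t$, which has modulus one, and then use (\ref{decay}):
\[
\|VG_tw(t)\|=\|V\,w(t,\cdot-a-\bv t)\|\leq C\langle vt\rangle^{-\alpha}\|w(t)\|_2\leq C\langle vt\rangle^{-\alpha}\|\varphi\|_2 .
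\]
Together with (\ref{rem}), and since $\alpha>1$, this gives
\begin{equation}\label{int}
\int_\R\|(i\partial_t-H)\Psi(t)\|\,dt\leq C\|\varphi\|_2\int_\R\big(\langle vt\rangle^{-2}+\langle vt\rangle^{-\alpha}\big)\,dt\leq\frac Cv\,\|\varphi\|_2 .
\end{equation}

\noindent{\it 3. The initial condition.} Fix $v$ and $t$. For $s$ sufficiently negative, (\ref{ball}) shows that $D_s\subset\{x\cdot\hv<-R\}$, where $U=1$. Hence, $\Psi(s)=\chi_\Lambda G_sw(s)$. For such $s$, by (\ref{close}), (\ref{duh}) and (\ref{int}),
\begin{align*}
&\left\|e^{-i(t-s)H}\chi_\Lambda e^{-isH_0}\varphi_\bv-Ue^{-itH_0}\varphi_\bv\right\|\\
&\qquad\leq\|u(s)-w(s)\|+\left\|e^{-i(t-s)H}\Psi(s)-\Psi(t)\right\|+\|w(t)-u(t)\|\leq\frac Cv\,\|\varphi\|_2 .
\end{align*}
Letting $s\to-\infty$ we obtain (\ref{local}). \bull

\subsection{Physical Interpretation}

Seen from its center, the packet spreads with a speed that does not depend on $v$, while the radius of $D_t$ is at least $2\varepsilon v|t|$. Only momenta of order $v$ can reach the boundary of the ball, and this explains (\ref{close}). Furthermore, a free particle that is found near the boundary at a late time has almost the same velocity as the boundary, so very little probability crosses it. This is the cancellation in (\ref{gal}). It makes the remainder integrable over the whole time axis, and for this reason the outgoing electron needs no separate treatment.

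\section{The Aharonov-Bohm Effect}

We recall the Ansatz of \cite{bw3}. The points whose classical trajectory misses the magnet form the set
\[
\Lambda_{\hv}:=\{x\in\Lambda: x+\R\hv\subset\Lambda\}.
\]
Let $x\in\Lambda_{\hv}$. If the line $x+\R\hv$ meets $B_R$, we close its chord in $\overline{B_R}$, oriented by $\hv$, with an arc on $\partial B_R$. We call the resulting loop $c(x,\hv)$, and we denote by $h(x)$ its class in the singular homology group $H_1(\Lambda;\R)$. The class does not depend on the arc, as the sphere is simply connected. If the line misses $B_R$ we put $h(x):=0$.

Let $\mathcal I$ be the set of non-zero values of $h(\cdot)$. For $h\in\mathcal I\cup\{0\}$ let $\Lambda_{\hv,h}:=\{x\in\Lambda_{\hv}:h(x)=h\}$. The lines in $\Lambda_{\hv,h}$ cross the same holes of $K$ in the same direction. Those in $\Lambda_{\hv,0}$ cross no hole; our index $0$ is called ``out'' in \cite{bw3}. With $P_{\hv}:=\{x:x\cdot\hv=0\}$, define
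\begin{align*}
\Ch&:=\left[\Lambda\setminus(\overline{B_R}\cup P_{\hv})\right]\cup\left(\overline{B_R}\cap\Lambda_{\hv,h}\right),\qquad h\in\mathcal I,\\
\mathcal C_0&:=\left(\Lambda\setminus\overline{B_R}\right)\cup\left(\overline{B_R}\cap\Lambda_{\hv,0}\right).
\end{align*}

\begin{lemma}\label{lem-phase}
Let $h\in\mathcal I\cup\{0\}$. The sets $\Lambda_{\hv,h}$ and $\Ch$ are open, and $\Ch$ contains $\Lambda_{\hv,h}$ and $\{x:|x\cdot\hv|>R\}$. There is a unique function $\lambda_h$ on $\Ch$ such that $\nabla\lambda_h=A$ and $\lambda_h(x)=0$ for $x\cdot\hv<-R$.
\end{lemma}

The proof is in the Appendix. It follows that $\lambda_h(x)$ is the integral of $A$ along any path in $\Ch$ that goes to $x$ from a point $x_0$ with $x_0\cdot\hv<-R$. This is the definition used in \cite{bw3}.

\begin{definition}{\rm
For $\varphi$ with compact support in $\Lambda_{\hv}$, the Aharonov-Bohm Ansatz is
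\begin{equation}\label{ansatz}
\psi_{AB,\bv}(t):=\sum_{h\in\mathcal I\cup\{0\}}\chi_{\Ch}\,e^{i\lambda_h}\,e^{-itH_0}\big(\chi_{\Lambda_{\hv,h}}\varphi_\bv\big).
\end{equation}
The sum is finite, since the $\Lambda_{\hv,h}$ are disjoint open sets that cover the support of $\varphi$.}
\end{definition}

\begin{theorem}\label{th-main}
Suppose that Assumption \ref{ass} holds. For every compact set $\Lambda_0\subset\Lambda_{\hv}$ there is a constant $C$, independent of $A$, such that
\begin{equation}\label{main}
\sup_{t\in\R}\left\|e^{-itH}W_-\varphi_\bv-\psi_{AB,\bv}(t)\right\|\leq\frac Cv\,\|\varphi\|_2
\end{equation}
for all $v>0$ and all $\varphi\in\Hs_2(\R^3)$ with support in $\Lambda_0$.
\end{theorem}

\pf Each $a\in\Lambda_0$ belongs to some $\Lambda_{\hv,h}$, together with the line $a+\R\hv$. By Lemma \ref{lem-phase}, Theorem \ref{th-local} applies with $\Omega=\Ch$ and $\lambda=\lambda_h$, and it provides an $\varepsilon>0$. For profiles supported in the open set $O_a:=B_{\varepsilon/2}(a)\cap\Lambda_{\hv,h}$ the sum (\ref{ansatz}) has a single term, and (\ref{main}) is (\ref{local}). Cover $\Lambda_0$ by finitely many $O_{a_j}$, and take $\theta_j\in C_0^\infty(O_{a_j})$ with $\sum_j\theta_j=1$ on $\Lambda_0$. The exact solution and the Ansatz are linear in $\varphi$, and $\|\theta_j\varphi\|_2\leq C\|\varphi\|_2$. The theorem follows by adding the estimates for the $\theta_j\varphi$. \bull

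The left side of (\ref{main}) is also trivially bounded by $C\|\varphi\|$, and $\min(1,1/v)\leq v^{-1+\delta}$ for $0<\delta<1$. So we obtain Theorem 4.14 of \cite{bw3}. Theorems 4.12 and 4.13 of that paper follow from the case where $\Lambda_0$ lies in a single $\Lambda_{\hv,h}$.

The next two remarks are not needed for the theorem. They show that the term of order $1/v$ is due to the electric potential alone, and that it can really be present.

\begin{remark}\label{rem-zero}{\rm
If $V=0$, the right side of (\ref{main}) can be replaced by $C_kv^{-k}\|\varphi\|_k$ for any integer $k\geq2$.

To see this, let $r\geq2^{-k}\varepsilon$ and $f\in C_0^\infty(B_r)$. We claim that
\[
\|F(|x|\geq2^jr)e^{-itH_0}f\|\leq C(|t|/r)^j\|f\|_j,\qquad 0\leq j\leq k.
\]
This is clear for $j=0$. To pass from $j$ to $j+1$, apply (\ref{duh}) to $(1-\eta(x/(2^jr)))u$. Its remainder, given by (\ref{prod}), is supported in $|x|\geq2^jr$. By the claim for $f$ and $\mo f$, its norm at time $\tau$ is at most $Cr^{-1}(|\tau|/r)^j\|f\|_{j+1}$, and we integrate in $\tau$. By density the claim extends to $f\in\Hs_j(\R^3)$ with support in $B_r$.

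Hence, for $f$ supported in $B_{2^{-k}\varepsilon}$, the choice $r=2^{-j}\rho(t)$ gives (\ref{tail}) with right side $Cv^{-j}\|f\|_j$. With $j=k$, the bound in (\ref{close}) becomes $Cv^{-k}\|f\|_k$. With $j=k$ for $xf$, and $j=k-1$ for $f$ and $\mo f$, the bound in (\ref{rem}) becomes $Cv^{1-k}\langle vt\rangle^{-2}\|f\|_k$. The rest of the proof is the same, with balls of radius $2^{-k}\varepsilon$ in place of $\varepsilon/2$.}
\end{remark}

\begin{remark}{\rm
Under Assumption \ref{ass} the rate $1/v$ cannot be improved.

Take $\varphi\in\Hs_2(\R^3)$ with $\|\varphi\|=1$ and support in one of the sets $O_a$, and let $V$ be the characteristic function of $\Lambda\cap B_{|a|+2}$. Let $\psi^V$ and $\psi^0$ be the exact solutions for $H(A,V)$ and $H(A,0)$. By (\ref{local}) and (\ref{close}), both are within $O(1/v)$ of the same function $\Psi$, and $\|\Psi\|=1+O(1/v)$. For $0\leq t\leq1/v$ we have $D_t\subset B_{|a|+2}$, so that $V\Psi=\Psi$. As $V$ is bounded and $\|\psi^0\|$ is constant, for these times
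\[
i\frac d{dt}(\psi^V-\psi^0,\psi^0)=(V\psi^V,\psi^0)=1+O(1/v),
\]
the scalar product being linear in the first entry. We integrate over $[0,1/v]$. Since $\|\psi^0\|\leq1$, and $\psi^0=\psi_{AB,\bv}+O(v^{-2})$ by Remark \ref{rem-zero}, we find that
\[
\sup_{t\in\R}\|\psi^V(t)-\psi_{AB,\bv}(t)\|\geq\frac1{2v}-O(v^{-2}),\qquad v\to\infty .
\]}
\end{remark}

\section{Appendix}

\noindent{\it Proof of Lemma \ref{lem-phase}:} The set $\Lambda_{\hv}$ is open, being the complement of the closed set $K+\R\hv$. If the line through $x\in\Lambda_{\hv}$ meets $B_R$, the loops of nearby points are homotopic in $\Lambda$ to $c(x,\hv)$. If it does not, choose $R'<R$ with $K\subset B_{R'}$. The loops of nearby points, when they are defined, lie in the simply connected set $\R^3\setminus B_{R'}\subset\Lambda$, and their class is zero. So $h(\cdot)$ is locally constant, and each $\Lambda_{\hv,h}$ is open.

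Let $E:=\R^3\setminus\overline{B_R}$ and $E_\pm:=\{x\in E:\pm x\cdot\hv>0\}$. A line with direction $\hv$ that meets $B_R$ crosses $P_{\hv}$ inside $B_R$. Therefore,
\[
\Ch=E_-\cup\Lambda_{\hv,h}\cup E_+\quad(h\in\mathcal I),\qquad\mathcal C_0=E\cup\Lambda_{\hv,0}.
\]
These sets are open and connected, which gives the stated inclusions and the uniqueness of $\lambda_h$.

For the existence we use the line integral that appears in the proof of Theorem 4.12 of \cite{bw3},
\[
\ell(x):=\int_{-\infty}^0\hv\cdot A(x+\tau\hv)\,d\tau,\qquad x\in\Lambda_{\hv}.
\]
Since ${\rm curl}\,A=0$, we have $\nabla\ell(x)=\int_{-\infty}^0\frac d{d\tau}A(x+\tau\hv)\,d\tau=A(x)$. By Stokes' theorem the circulation of $A$ along a loop of class $h$ is a number $F_h$ that depends only on $h$, and $F_0=0$.

Let $x\in E\cap\Lambda_{\hv,h}$, and recall that $A$ vanishes outside $B_R$. If $x\cdot\hv\leq0$, the ray in the definition of $\ell(x)$ misses $B_R$, and $\ell(x)=0$. If $x\cdot\hv>0$, the ray contains the whole intersection of the line with $B_R$, and $\ell(x)=F_h$. Thus the following definitions agree on the overlaps. For $h\in\mathcal I$ we set $\lambda_h:=0$ on $E_-$, $\lambda_h:=\ell$ on $\Lambda_{\hv,h}$, and $\lambda_h:=F_h$ on $E_+$. We set $\lambda_0:=0$ on $E$ and $\lambda_0:=\ell$ on $\Lambda_{\hv,0}$. On each of these open sets the gradient is $A$. \bull

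\end{document}
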